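\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Lump type solutions: squared eigenfunctions and spectral properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the degree $6$ lump type solutions of the KP-I equation are nondegenerate. It rests on a Plancherel type identity for the linearized operator, obtained from one residue computation. We also show that the Morse index of these solutions is $4$. This corrects the value $3$ stated by Liu, Wei and Yang in arXiv:2312.01063.
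\end{abstract}
\maketitle

\section{Introduction and statement of main results}

Traveling waves of the KP-I equation are governed by the Boussinesq equation
\begin{equation}\label{Bou}
\partial_x^2(\partial_x^2u-u+3u^2)-\partial_y^2u=0 .
\end{equation}
Solutions which vanish at infinity are said to be of lump type. The simplest is the classical lump $2\partial_x^2\ln(x^2+y^2+3)$ of \cite{MZ,SA}. Liu and Wei \cite{LW} proved that it is nondegenerate and has Morse index one.

\medskip

Under a mild decay assumption, every real lump type solution is $2\partial_x^2\ln\tau$ for a polynomial $\tau$ of degree $k(k+1)$, see \cite{LWY0}. We are concerned with $k=2$. For $A,B\in\R$ let
\begin{align*}
h_{A,B}={}&(x^2+y^2)^3+25x^4+90x^2y^2+17y^4-125x^2+475y^2+1875\\
&+A(3x^2y-y^3+5y)+B(x^3-3xy^2-x)+\tfrac14(A^2+B^2).
\end{align*}
The functions $u_{A,B}=2\partial_x^2\ln h_{A,B}$ are known to solve \eqref{Bou}, see \cite{GPS,LWY}. We prove the following.

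\begin{theorem}\label{main}
Let $A,B\in\R$ and $u=u_{A,B}$. Suppose that $\phi$ is continuous, tends to $0$ at infinity, and satisfies
\[
\partial_x^2(\partial_x^2\phi-\phi+6u\phi)-\partial_y^2\phi=0
\]
in the sense of distributions. Then $\phi$ is a linear combination of $\partial_xu$, $\partial_yu$, $\partial_Au$ and $\partial_Bu$. The Morse index of $u$ is $4$.
\end{theorem}

As in \cite{LW}, the Morse index counts, with multiplicity, the negative eigenvalues of the self-adjoint operator
\begin{equation}\label{op}
-\partial_x^2+1+\partial_x^{-2}\partial_y^2-6u
\end{equation}
on $L^2(\R^2)$. In \cite{LWY} the operator is printed with the opposite sign, for which the essential spectrum would be negative.

\medskip

Theorem \ref{main} is the main theorem of Liu, Wei and Yang \cite{LWY} with one change. They state that the index is $3$, and \emph{that assertion is false}. The discrepancy can be located in their reduction to three lumps at distance of order $\gamma$. The reduced matrix has size $\gamma^{-4}$, so after rescaling an eigenvalue $\lambda$ contributes $O(\gamma^4|\lambda|)$ rather than $O(|\lambda|)$. Small negative eigenvalues are therefore not excluded. In fact their reduced form is the real part of a complex quadratic form of rank one, and so has a negative direction. Our proof does not rely on this explanation. We recall the value $4$ from a later version of \cite{LWY}, but could not confirm this, and we claim no priority for the number.

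\medskip

In \cite{LWY}, nondegeneracy is referred to the analysis of linearized B\"acklund transformations in \cite{LW}. The index is then studied by a degenerate Lyapunov--Schmidt reduction for large $B$, followed by continuation, and this needs the spectral results of \cite{LW} as well. We use none of these steps. Instead we expand in products of solutions of the Lax pair, for all $A,B$ at once. The expansion has a continuous part, on which \eqref{op} is positive, and an explicit part of finite rank. The rest is essentially linear algebra.

The tools are classical. The binary Darboux transformation is from \cite{MS}. Gram determinants for multi-lumps, and their expression as sums of squares, appear in \cite{ACTV,CZ}. The uniqueness argument in Lemma \ref{wave} is Krichever's \cite{Kr1}, and wave functions defined by conditions at finitely many points are studied in \cite{Wi}. Completeness of squared eigenfunctions, and its use for linearized equations, goes back to \cite{Ka,Sa}; see \cite{HS} for KdV multi-solitons and \cite{Kr2} for periodic KP. What we add is the identity of Proposition \ref{complete} and the count derived from it. All the facts we need about these tools are proved below.

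\medskip

Section 2 constructs the wave function and its products. Section 3 contains the completeness identity and the proof of Theorem \ref{main}.

\section{Darboux transformation from the trivial solution to the degree $6$ ones}

Fix $A,B$, and write $z=x+iy$ and $r=1+|z|$. It is convenient to rescale. From now on
\[
H(x,y)=\tfrac1{27}h_{A,B}(\sqrt3x,\sqrt3y),\qquad u=2\partial_x^2\ln H .
\]
Up to a factor $3$, the operator \eqref{op} becomes $\cL=-\partial_x^2+3+3\partial_x^{-2}\partial_y^2-6u$, and the linearized equation becomes
\begin{equation}\label{lin}
\partial_x^2(\phi_{xx}-3\phi+6u\phi)-3\phi_{yy}=0 .
\end{equation}
We also use the formally symmetric differential operator
\[
\cM w=w_{xxxx}-3w_{xx}-3w_{yy}+6(uw_x)_x .
\]
For $\phi=w_x$, equation \eqref{lin} says that $\partial_x\cM w=0$.

Multiplying out shows that, with $\delta=(B+iA)/(6\sqrt3)$,
\begin{equation}\label{H}
H=\big|z^3-\tfrac z3+2iy+\delta\big|^2+9\big(|z+\tfrac43|^2+1\big)\big(|z-\tfrac43|^2+1\big).
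\end{equation}
Thus $H$ is comparable to $r^6$. Hence, if a polynomial divided by a power of $H$ is $O(r^n)$, then its first derivatives are $O(r^{n-1})$. We use this without comment. In particular $u=O(r^{-2})$.

\subsection{The tau function as a Gram determinant}

For $p\in\mathbb C$ put
\[
\theta(p)=px+ip^2y,\qquad \lambda(p)=4p^3-3p,\qquad f^*(p)=\overline{f(-\bar p)} .
\]
Then $\theta^*=-\theta$ and $\lambda^*=-\lambda$. Near the critical point $p=\frac12$ of $\lambda$ we use the coordinate $t$ given by
\[
\lambda(p(t))=-1+6t^2,\qquad p(t)=\tfrac12+t-\tfrac13t^2+\tfrac5{18}t^3+\cdots .
\]
Let $\beta(t)=\frac73t+\gamma t^3$, where $\gamma\in\mathbb C$, and define
\[
E(t)=e^{\theta(p(t))+\beta(t)}=\sum_{j\ge0}E_jt^j,\qquad
G_{jk}=\int_{-\infty}^x\overline{E_j}E_k\,dx'\quad(j,k\in\{1,3\}).
\]

\begin{lemma}\label{gram}
For a suitable $\gamma$, we have $\det G=e^{2x}H/9$.
\end{lemma}

\begin{proof}
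Write $E_j=e^{\theta(1/2)}P_j$ and $\zeta=z+\frac73$. Since
\[
\theta(p(t))-\theta(\tfrac12)+\beta(t)=\zeta t+(iy-\tfrac z3)t^2+(\tfrac{5z}{18}-\tfrac{2iy}3+\gamma)t^3+\cdots,
\]
we find $P_1=\zeta$ and
\[
P:=6P_3-\tfrac{19}3P_1=\zeta^3-2\zeta^2+6iy\zeta-4iy+\gamma',\qquad \gamma'=6\gamma-\tfrac{35}9 .
\]
Let $D_n=\partial_x^n(1+\partial_x)^{-n-1}$, acting on polynomials. The formal expansion $(1+a+b)^{-1}=\sum_n(ab)^n\big((1+a)(1+b)\big)^{-n-1}$ gives
\[
G_{jk}=e^x(1+\partial_x)^{-1}(\overline{P_j}P_k)=e^x\sum_{n=0}^3\overline{D_nP_j}\,D_nP_k .
\]
So $36e^{-2x}\det G$ is the sum of the squared moduli of the $2\times2$ minors of the matrix with rows $(D_nP_1)_n$ and $(D_nP)_n$. The first row is $(z+\frac43,1,0,0)$. The second has entries
\begin{align*}
D_0P&=\zeta^3-5\zeta^2+(10+6iy)\zeta-10iy-10+\gamma', & D_2P&=6(z-\tfrac43),\\
D_1P&=3\zeta^2-16\zeta+26+6iy, & D_3P&=6 .
\end{align*}
The minor of the first two columns is $2(z^3-\frac z3+2iy+\frac{317}{54}-3\gamma)$. The other minors contribute $36(|z+\frac43|^2+1)(|z-\frac43|^2+1)$. Choose $3\gamma=\frac{317}{54}-\delta$ and compare with \eqref{H}.
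\end{proof}

\subsection{The wave function}

Let $\Sigma=\{-2,0,2,3,4,5,\dots\}$. The absence of $-1$ and $1$ from this set is what makes the proof work.

\begin{lemma}\label{wave}
There is a function $\psi=\psi(z,p)=me^{\theta}$ with the following properties.

\emph{(a)} $m=1+\sum_\pm\sum_{j=1,2}m_j^\pm(p\mp\frac12)^{-j}$. Each $m_j^\pm$ is a polynomial in $x,y$ divided by $H$, and $m_1^++m_1^-$ is real.

\emph{(b)} For some $\varrho(t)$, holomorphic near $0$ and independent of $z$, with $\varrho(0)=1$, there are Laurent expansions of the form
\[
\varrho(t)\psi(p(t))=\sum_{a\in\Sigma}\psi_at^a,\qquad
\frac{p'(t)}{\varrho(t)}\psi^*(p(t))=\sum_{a\in\Sigma}\psi^*_at^a .
\]

\emph{(c)} For some $\nu(x,y)$ with $\re\nu=3u_x$,
\[
\psi_y=i(\psi_{xx}+u\psi),\qquad 4\psi_{xxx}+(6u-3)\psi_x+\nu\psi=\lambda\psi .
\]
\end{lemma}

\begin{proof}
Call $f(z,p)$ \emph{admissible} if $e^{-\theta}f$ is rational in $p$ with no finite pole except $-\frac12$, and if at $p=p(t)$

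(i) the Taylor series of $e^\beta f$ has no terms in $t$ or $t^3$;

(ii) the principal part of $e^{-\beta}p'f^*$ is a combination of $t^{-2}$ and $t^{-4}$.

\noindent This property is preserved by $\partial_x$, by $\partial_y$, and by multiplication by functions of $z$. It is also preserved by multiplication by $\lambda=-1+6t^2$.

For $j=1,3$ let $R_j(p)=\int_{-\infty}^x\overline{E_j}e^{\theta(p)}dx'$, continued from $\re p>-\frac12$. The function $e^{-\theta}R_j$ is rational, has its only pole at $-\frac12$, and equals $\overline{E_j}/p+O(p^{-2})$ at infinity. The coefficient of $t^k$ in $e^\beta R_j$ is $G_{jk}$. Moreover $e^{-\beta}p'R_j^*$ is the coefficient of $s^j$ in
\[
\frac{E(s)\,p'(t)}{E(t)\,(p(s)-p(t))}=\frac1{s-t}+\text{holomorphic},
\]
so its principal part is $-t^{-j-1}$. Since $G$ is invertible, two facts follow.

First, if $\sum_j\varphi_jG_{jk}=E_k$ for $k=1,3$, then $\chi=e^\theta-\varphi_1R_1-\varphi_3R_3$ is admissible. Second, an admissible $f$ with $e^{-\theta}f\to0$ as $p\to\infty$ is zero. Indeed, $f$ is a combination of $R_1$ and $R_3$ by (ii) and Liouville's theorem, and the coefficients vanish by (i).

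Expand $e^{-\theta}\chi=1+n_1/p+n_2/p^2+\cdots$. Then
\[
n_1=-\sum_j\varphi_j\overline{E_j}=-\operatorname{tr}(G^{-1}G_x)=-\partial_x\ln\det G .
\]
So $n_1$ is real, and $u=-2n_{1,x}$ by Lemma \ref{gram}. Hence the admissible function $\chi_y-i(\chi_{xx}+u\chi)$ is $e^\theta O(1/p)$, and must vanish. Its coefficient of $e^\theta/p$ gives $n_{1,y}=i(n_{1,xx}+2n_{2,x}+un_1)$. Now put
\[
\nu=-12n_{2,x}-12n_{1,xx}-6un_1=3u_x+6in_{1,y}.
\]
Then $4\chi_{xxx}+(6u-3)\chi_x+(\nu-\lambda)\chi$ is admissible and is $e^\theta O(1/p)$, so it vanishes too.

Finally set $\psi=\big(\frac{2p+1}{2p-1}\big)^2\chi$ and $\varrho=t^{-2}e^\beta\big(\frac{2p-1}{2p+1}\big)^2$. Then (c) holds. So does (a), because $\chi$ has a pole of order at most $4$ and $m_1^++m_1^-=n_1+2$. The two functions in (b) are $t^{-2}e^\beta\chi$ and $t^2e^{-\beta}p'\chi^*$, so (b) follows from (i) and (ii).
\end{proof}

The functions $e^{-\theta(1/2)}\psi_a$ and $e^{\theta(1/2)}\psi_a^*$ are polynomials divided by $H$. Their size at infinity is determined by (b).

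\begin{lemma}\label{size}
We have $m_j^\pm=O(r^{-j})$. As $|z|\to\infty$,
\[
e^{-\theta(1/2)}\psi_a=z^a\big(\ell_a+O(r^{-1})\big),\qquad
e^{\theta(1/2)}\psi^*_a=(-z)^a\big(\ell_a+O(r^{-1})\big),
\]
where $\sum\ell_as^a=e^s(1-3s^{-1}+3s^{-2})$. In particular $\ell_{-2}=3$ and $\ell_0=-\frac12$.
\end{lemma}

\begin{proof}
Put $\mu_j=z^jm_j^+$ and $\mu'_j=z^j\overline{m_j^-}$, and let $M$ be the largest modulus of these four numbers. Take $t=s/z$ with $|s|=1$. Then $\theta(p(t))-\theta(\frac12)=s+O(r^{-1})$. Up to errors $O((1+M)/r)$, the two functions in (b) are therefore $e^{\pm\theta(1/2)}$ times
\[
e^{s}(1+\mu_1s^{-1}+\mu_2s^{-2})\quad\text{and}\quad e^{-s}(1-\mu'_1s^{-1}+\mu'_2s^{-2}).
\]
By (b), their coefficients of $s^{-1}$ and $s$ vanish. So $\mu_1+\mu_2$ and $1+\frac12\mu_1+\frac16\mu_2$ are $O((1+M)/r)$, and the same holds for $\mu'$. It follows that $M$ is bounded for large $r$, and that $(\mu_1,\mu_2)$ and $(\mu'_1,\mu'_2)$ equal $(-3,3)+O(r^{-1})$. Now take the coefficients of $s^a$.
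\end{proof}

\subsection{Squared eigenfunctions}

\begin{lemma}\label{square}
The product $g=\psi(p)\psi^*(q)$ satisfies $\cM g=(\lambda(p)-\lambda(q))g_x$.
\end{lemma}

\begin{proof}
By conjugation, $\psi^*=\psi^*(q)$ satisfies
\[
\psi^*_y=-i(\psi^*_{xx}+u\psi^*),\qquad 4\psi^*_{xxx}+(6u-3)\psi^*_x+\bar\nu\psi^*=-\lambda(q)\psi^* .
\]
Let $S=\psi_x\psi^*-\psi\psi^*_x$ and $\Theta=\psi_{xxx}\psi^*+\psi\psi^*_{xxx}$. The two second order equations give
\begin{equation}\label{flux}
g_y=iS_x,\qquad 3S_y=i(4\Theta+6u_xg-g_{xxx}).
\end{equation}
The two third order equations give $4\Theta+6u_xg=(\lambda(p)-\lambda(q))g-(6u-3)g_x$. Substitute these in $g_{yy}=iS_{xy}$.
\end{proof}

Let $g_{a,c}=\psi_a\psi^*_c$, with $g_{-4,c}=g_{a,-4}=0$. Then $g_{a,c}=O(r^{a+c})$, and $g_{a,c}$ is a constant plus $O(r^{-1})$ when $a+c=0$. Taking $p=p(t)$ and $q=p(s)$ in Lemma \ref{square}, we get for even $a,c$
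\[
\cM g_{a,c}=6\partial_x(g_{a-2,c}-g_{a,c-2}).
\]
Only six combinations will be needed:
\begin{align*}
e_1&=g_{-2,-2}, & e_4&=g_{4,-2}+3g_{2,0}-3g_{0,2}-g_{-2,4},\\
e_2&=g_{0,-2}-g_{-2,0}, & e_5&=g_{0,-2}+g_{-2,0},\\
e_3&=g_{2,-2}-3g_{0,0}+g_{-2,2}, & e_6&=g_{2,-2}-g_{-2,2}.
\end{align*}
Let $V\cong\mathbb C^6$ be the space of their formal linear combinations. For $v\in V$ we have
\begin{equation}\label{N}
\cM v=6\partial_xNv,
\end{equation}
where $N$ is the nilpotent linear map
\[
Ne_4=-2e_3,\quad Ne_3=4e_2,\quad Ne_2=2e_1,\quad Ne_6=e_5,\quad Ne_1=Ne_5=0 .
\]

\begin{lemma}\label{indep}
The map $v\mapsto\partial_x\re v$ is injective on $V$. If $\partial_x\re v$ solves \eqref{lin}, then $v\in\ker N=\operatorname{span}_{\mathbb C}\{e_1,e_5\}$.
\end{lemma}

\begin{proof}
Suppose that $\partial_x\re v$ solves \eqref{lin}. By \eqref{N}, $\partial_x\re Nv$ is independent of $x$. It also decays at infinity, so
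\begin{equation}\label{desc}
\partial_x\re Nv=0 .
\end{equation}
Suppose now that $v\neq0$ and $\partial_x\re v=0$. By \eqref{desc}, the last nonzero iterate $N^jv=c_1e_1+c_5e_5$ has the same property. Since it decays, its real part is zero. This is impossible, because Lemma \ref{size} gives
\[
e_5=-3z^{-2}+O(r^{-3}),\qquad e_1=9z^{-4}+O(r^{-5}).
\]
This proves injectivity. The second claim then follows from \eqref{desc}.
\end{proof}

\section{Kernel and Morse index of the degree $6$ solutions}

We write $\hat\phi(\xi,\eta)=\int\phi\,e^{i(\xi x+\eta y)}dxdy$. For $k,l\in\R$ define the analogous transform
\[
\cF\phi(k,l)=\int_{\R^2}\phi\,\psi(ik)\psi^*(il)\,dxdy .
\]
If $\psi$ is replaced by $e^\theta$, this is $\hat\phi(\xi,\eta)$ with
\[
\xi=k-l,\qquad \eta=l^2-k^2,\qquad d\xi\,d\eta=2|\xi|\,dk\,dl .
\]
These formulas define a diffeomorphism from $\{k\ne l\}$ onto $\{\xi\neq0\}$. Note that
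\[
\lambda(ik)-\lambda(il)=-i\Lambda,\qquad \Lambda:=4(k^3-l^3)+3(k-l),
\]
and that $\Lambda$ has the sign of $k-l$.

For two functions on the plane put $(v\wedge v')(z,z')=v(z)v'(z')-v'(z)v(z')$, and let
\[
K=e_1\wedge e_4+e_2\wedge e_3+2e_5\wedge e_6 .
\]
The whole proof is built on the next identity, in which $dz$ denotes area measure.

\begin{proposition}\label{complete}
For real $w,f\in C_c^\infty(\R^2)$,
\begin{equation}\label{plan}
\begin{split}
\int wf={}&\frac i{2\pi^2}\lim_{T\to\infty}\iint_{|k-l|<T}\sgn(k-l)\,\cF w_x\,\overline{\cF f}\,dk\,dl\\
&+\frac2{3\pi}\re\iint w_x(z)f(z')K(z,z')\,dz\,dz' .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let $z,z'$ range over the supports, and put $X=x-x'$, $Y=y-y'$,
\[
F(p)=\psi(z,p)\psi^*(z',p),\qquad F_0(p)=e^{pX+ip^2Y}.
\]
Then $F^*$ is $F$ with $z$ and $z'$ exchanged, and
\[
\cF w_x\,\overline{\cF f}=\iint w_x(z)f(z')F(ik)F^*(il)\,dz\,dz' .
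\]
If $F$ is replaced by $F_0$, the first term on the right of \eqref{plan} equals $\int wf$ by Plancherel's theorem. So we study the difference
\[
D(\xi,q)=F(q+i\xi)F^*(q)-F_0(q+i\xi)F_0^*(q).
\]
It is $e^{i\xi X-i\xi^2Y-2\xi Yq}$ times a rational function of $q$. This rational function is $O(q^{-2})$, uniformly for bounded $\xi$, because the terms in $1/q$ cancel. Fubini's theorem therefore applies on $|k-l|<T$. It remains to show that
\begin{equation}\label{goal}
\int_{-T}^T\sgn\xi\int_\R D(\xi,il)\,dl\,d\xi\longrightarrow\frac{4\pi i}3\re K(z,z')
\end{equation}
boundedly on the set $Y\ne0$.

\medskip

By Lemma \ref{wave}(b), near $p=\frac12$ we have
\begin{equation}\label{Laurent}
F\,dp=\sum_{a,b\in\Sigma}\psi_a(z)\psi_b^*(z')\,t^{a+b}\,dt,
\end{equation}
and $a+b$ is never $-1$. So $F$, and likewise $F^*$, has no residue at $\frac12$. By reflection neither has a residue at $-\frac12$. Hence $F$ has a meromorphic primitive $\Phi$ on $\mathbb C$, which we normalize by $\Phi(0)=0$. A primitive of $F^*$ is $-\Phi^*$. Put
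\[
J_\pm(\xi)=\sum_{\pm\re q>0}\Res_q\ \Phi(q+i\xi)F^*(q).
\]
The poles involved are $\pm\frac12$ and $\pm\frac12-i\xi$. Being contour integrals, $J_\pm$ are smooth in $\xi\in\R$. If $\pm\xi Y>0$, we close the contour in the half plane $\pm\re q>0$ and obtain
\[
\int_\R D(\xi,il)\,dl=\mp2\pi\sum_{\pm\re q>0}\Res_q\ F(q+i\xi)F^*(q)=\pm2\pi i\,J_\pm'(\xi).
\]
The integral in $\xi$ is thus explicit. For either sign of $Y$, the left side of \eqref{goal} equals
\[
-2\pi i\big(J_+(0)-J_-(0)\big)+2\pi i\big(J_+(T\sgn Y)-J_-(-T\sgn Y)\big).
\]

The last two terms tend to $0$ boundedly, because
\[
|J_\pm(\xi)|\le Ce^{-|\xi Y|/2}\qquad\text{for }\pm\xi Y>0,\ |\xi|\ge1 .
\]
To see this, integrate over circles of radius $\frac14$ around the two poles. Around $\pm\frac12-i\xi$, the factor $\Phi(q+i\xi)$ is bounded and $|F^*(q)|\le Ce^{-2\xi Y\re q}$. Around $\pm\frac12$, an integration by parts turns the integrand into $F(q+i\xi)\Phi^*(q)$, which obeys the same bound.

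Next, reflection and integration by parts give
\[
J_-(0)=-\overline{\Res_{1/2}\Phi^*F}=-\overline{J_+(0)} .
\]
So the limit in \eqref{goal} is $-4\pi i\re J_+(0)$. By \eqref{Laurent},
\[
J_+(0)=\sum_{\substack{a,b,c,d\in\Sigma\\ a+b+c+d=-2}}\frac{g_{a,c}(z)\,g_{d,b}(z')}{a+b+1}.
\]
The terms with $a+c<0$ have $(a,c)=(-2,-2)$, $(-2,0)$ or $(0,-2)$. Summing $g_{d,b}/(a+b+1)$ over $b,d$ in these three cases gives, respectively,
\[
-\tfrac13e_4,\qquad \tfrac13e_3-\tfrac23e_6,\qquad -\tfrac13e_3-\tfrac23e_6 .
\]
Their total contribution is $-\frac13\big(e_1(z)e_4(z')+e_2(z)e_3(z')+2e_5(z)e_6(z')\big)$. The remaining terms have $b+d<0$. Since $a+b+1=-(c+d+1)$, they are obtained from the previous ones by exchanging $z$ with $z'$ and changing the sign. Hence $J_+(0)=-K/3$, which proves \eqref{goal}.
\end{proof}

We now fix the function spaces. Let $\sigma=\xi^2+3+3\eta^2/\xi^2$, so that $\cL$ is the Fourier multiplier $\sigma$ minus the bounded potential $6u$. Let $\mathcal X$ and $\mathcal Y$ be the Hilbert spaces with squared norms
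\[
\int\sigma|\hat\phi|^2\,d\xi d\eta\qquad\text{and}\qquad\int(1+|\xi|^{-1})|\hat\phi|^2\,d\xi d\eta .
\]
Functions with $\hat\phi\in C_c^\infty(\{\xi\ne0\})$ are dense in both, and they are $x$-derivatives of Schwartz functions. Hence $\partial_xC_c^\infty$ is dense in both as well.

The space $\mathcal X$ is the domain of the symmetric bilinear form $Q$ of $\cL$, which we extend complex bilinearly. If $v$ is smooth and $\nabla v,v_{xx}\in L^2$, then $v_x\in\mathcal X$ and $Q(w_x,v_x)=\int w\,\cM v$ for $w\in C_c^\infty$. By density, for such $v$,
\begin{equation}\label{weak}
\cM v=\tilde v_x\ \text{ with }\tilde v\in L^2\quad\Longrightarrow\quad Q(\phi,v_x)=-\int\phi\tilde v\ \text{ for all }\phi\in\mathcal X .
\end{equation}

\begin{lemma}\label{bounded}
The transform $\cF$ extends to a bounded map $\mathcal Y\to L^2(dk\,dl)$. If $\cL\phi=0$, then $\phi\in\mathcal Y$ and $\cF\phi=0$.
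\end{lemma}

\begin{proof}
By Lemmas \ref{wave} and \ref{size} there is a finite sum
\begin{equation}\label{split}
\psi(ik)\psi^*(il)=e^{i(\xi x+\eta y)}\Big(1+\sum_j a_j(z)b_j(k,l)\Big),
\end{equation}
where $a_j=O(r^{-1})$, and each $b_j$ is smooth and bounded by $C/(1+|k|)$ or by $C/(1+|l|)$. The first term contributes $\hat\phi$, whose squared norm in $L^2(dk\,dl)$ is $\int|\hat\phi|^2/(2|\xi|)$. For fixed $l$, Minkowski's inequality and Plancherel's theorem in $x$ give
\[
\big\|\widehat{a_j\phi}(k-l,l^2-k^2)\big\|_{L^2(dk)}\le C\int_\R\|a_j\phi\|_{L^2(dx)}\,dy\le C\|\phi\|_{L^2}.
\]
The same holds with $k$ and $l$ exchanged. This proves boundedness.

If $\cL\phi=0$, then $\hat\phi=6\widehat{u\phi}/\sigma$, and $\widehat{u\phi}$ is bounded because $u\phi\in L^1$. The substitution $\eta=\xi s$ shows that $\int_{|\xi|<1}|\xi|^{-1}\sigma^{-2}d\xi d\eta<\infty$. Thus $\phi\in\mathcal Y$.

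For $\alpha\in C_c^\infty(\{k\ne l\})$ let $W_\alpha=\iint\alpha\,\psi(ik)\psi^*(il)\,dk\,dl$. This is a Schwartz function by \eqref{split}, and $\cM W_\alpha=-i\partial_xW_{\Lambda\alpha}$ by Lemma \ref{square}. Therefore \eqref{weak} gives
\[
0=Q(\phi,\partial_xW_\alpha)=i\int\phi\,W_{\Lambda\alpha}=i\iint\Lambda\alpha\,\cF\phi\,dk\,dl .
\]
Since $\Lambda\neq0$ off the diagonal, $\cF\phi=0$.
\end{proof}

The lower bound for the index comes from Stokes' theorem. Let $V_0\subset V$ be the span of $e_1,e_2,e_3,e_5,e_6$. For $v\in V_0$ we have $\nabla v=O(r^{-2})$, so $v_x\in\mathcal X$.

\begin{lemma}\label{null}
There is a real subspace of $\mathcal X$ of dimension $8$ on which $Q$ vanishes.
\end{lemma}

\begin{proof}
We claim that if $a+c\le-2$ and $b+d\le0$, then
\begin{equation}\label{orth}
\int g_{a,c}\,\partial_x\overline{g_{d,b}}=0,\qquad\text{and}\qquad
\int g_{a,c}\,\partial_xg_{d,b}=0\ \text{ if also }a+b+c+d\le-4 .
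\end{equation}
Let $\varphi_1,\varphi_2$ solve $\varphi_y=i(\varphi_{xx}+u\varphi)$, and let $\varphi_1^*,\varphi_2^*$ solve the conjugate equation. As in \eqref{flux}, the forms
\[
\omega_{jk}=\varphi_j\varphi_k^*\,dx+i(\varphi_{j,x}\varphi_k^*-\varphi_j\varphi^*_{k,x})\,dy
\]
are closed. With $g_j=\varphi_j\varphi_j^*$, one has
\[
\omega_{12}\wedge\omega_{21}=i(g_1\partial_xg_2-g_2\partial_xg_1)\,dx\wedge dy .
\]
In both cases below $g_1=O(r^{-2})$ and $g_2=O(1)$. So if $d\Omega=\omega_{12}$, then
\[
2i\int g_1\partial_xg_2=\lim_{T\to\infty}\oint_{|z|=T}\Omega\,\omega_{21}.
\]
Take $(\varphi_1,\varphi_1^*)=(\psi_a,\psi_c^*)$.

For the first integral in \eqref{orth} take $(\varphi_2,\varphi_2^*)=(\overline{\psi_b^*},\overline{\psi_d})$. Then $\omega_{21}=e^{-x}O(r^{b+c})$, and we may choose $\Omega=\int_{-\infty}^x\psi_a\overline{\psi_d}\,dx'=e^xO(r^{a+d})$. The boundary integral is $O(T^{a+b+c+d+1})$.

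For the second take $(\varphi_2,\varphi_2^*)=(\psi_d,\psi_b^*)$. Then $\omega_{21}=O(r^{c+d})$, and the oscillation of $\Omega$ on the circle is $O(T^{a+b+1})$. Since $\oint\omega_{21}=0$, the boundary integral is $O(T^{a+b+c+d+2})$. This proves \eqref{orth}.

Let $v,v'\in V_0$. Then $Nv$ is a combination of $g_{a,c}$ with $a+c\le-2$. By \eqref{N} and \eqref{weak}, $Q(v_x,\cdot)$ is integration against $-6Nv$. So \eqref{orth} shows that $Q(v_x,\overline{v'_x})=0$ always. It also shows that $Q(v_x,v'_x)=0$ if $v\in\operatorname{span}\{e_1,e_2,e_5\}$, since $Nv$ is then a multiple of $g_{-2,-2}$.

Every quadratic form on $\mathbb C^2$ has a nonzero null vector. Choose $e\ne0$ in the span of $e_3,e_6$ with $Q(e_x,e_x)=0$. Then $Q$ vanishes on
\[
\big\{\partial_x\re v:\ v\in\operatorname{span}_{\mathbb C}\{e_1,e_2,e_5,e\}\big\},
\]
and this space has real dimension $8$ by Lemma \ref{indep}.
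\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that all solutions of \eqref{lin} considered here are real.

\emph{Decaying solutions lie in $\ker\cL$.} Let $\phi$ be a continuous solution of \eqref{lin} which tends to $0$. Then $u\phi\in L^2$, so $\hat\phi_1=6\widehat{u\phi}/\sigma$ defines $\phi_1\in L^2$. The polynomial $\xi^2\sigma$ annihilates $\hat\phi-\hat\phi_1$ and vanishes only at the origin. Hence $\phi-\phi_1$ is a polynomial. Since $\phi\to0$ and $\phi_1\in L^2$, this polynomial is zero. Thus $\phi\in L^2$ and $\cL\phi=0$.

\medskip

\emph{The kernel has dimension $4$.} Let $\cL\phi=0$. By Lemma \ref{bounded} we can choose real $w_n\in C_c^\infty$ with $\partial_xw_n\to\phi$ in $\mathcal Y$, and then $\cF\partial_xw_n\to0$ in $L^2$. Put
\[
v_n=\frac2{3\pi}\int\partial_xw_n(z)\,K(z,\cdot)\,dz\in V .
\]
For real $f\in C_c^\infty$, apply \eqref{plan} to $w_n$ and $f_x$:
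\[
\int(\partial_x\re v_n-\partial_xw_n)f=\frac i{2\pi^2}\iint\sgn(k-l)\,\cF\partial_xw_n\,\overline{\cF f_x}\,dk\,dl\longrightarrow0 .
\]
So $\partial_x\re v_n\to\phi$ as distributions. Finite dimensional subspaces are closed, hence $\phi=\partial_x\re v$ for some $v\in V$. Since $\phi$ solves \eqref{lin}, Lemma \ref{indep} gives $v\in\operatorname{span}_{\mathbb C}\{e_1,e_5\}$. Therefore $\dim\ker\cL\le4$.

On the other hand, $\partial_xu,\partial_yu,\partial_Au,\partial_Bu$ are decaying solutions of \eqref{lin}. A linear combination of them is $2\partial_x^2(P/H)$, where $P=c_1H_x+c_2H_y+c_3H_A+c_4H_B$. If it vanishes, then $P=0$, because $P/H$ decays. The terms of degree $5$ then give $c_1=c_2=0$, and those of degree $3$ give $c_3=c_4=0$. So these four functions are a basis of $\ker\cL$. This proves the first assertion.

\medskip

\emph{The index is at most $4$.} Let $w\in C_c^\infty$ be real, and put $I_j=\int w_xe_j$. We apply \eqref{plan} with $f=\cM w$. By Lemma \ref{square} and \eqref{N},
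\[
\cF f=i\Lambda\,\cF w_x,\qquad \int fv=-6\int w_x\,Nv\quad(v\in V).
\]
The result is
\begin{equation}\label{form}
Q(w_x,w_x)=\frac1{2\pi^2}\iint|\Lambda|\,|\cF w_x|^2\,dk\,dl-\frac8\pi\re\big(I_5^2+2I_2^2-2I_1I_3\big).
\end{equation}
This is nonnegative under the four real linear conditions
\[
\re I_5=\re I_2=\re I_1=\operatorname{Im}I_1=0 .
\]
Hence $Q$ is not negative definite on any five dimensional subspace of $\partial_xC_c^\infty$, and by density the same is true in $\mathcal X$. The spectral subspace of $\cL$ for $(-\infty,0)$ therefore has dimension $n\le4$. In particular it is spanned by eigenfunctions, and $n$ is the Morse index.

\medskip

\emph{The index is at least $4$.} The spectral subspace for $(-\infty,0]$ has dimension $n+4$, and $Q$ is positive on the nonzero elements of $\mathcal X$ which are $L^2$-orthogonal to it. If $n+4<8$, the space of Lemma \ref{null} would contain such an element, a contradiction. Thus $n=4$.
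\end{proof}

We close with a comment on higher degrees. The residue computation in Proposition \ref{complete} depends only on the rational form of $m$ and on the gaps in $\Sigma$. It suggests that the solutions of degree $k(k+1)$ have a kernel of dimension $2k$ and Morse index $k^2$. We have not proved this.

\begin{thebibliography}{99}

\bibitem{ACTV} M. J. Ablowitz, S. Chakravarty, A. D. Trubatch, J. Villarroel, \emph{A novel class of solutions of the non-stationary Schr\"odinger and the Kadomtsev--Petviashvili I equations}, Phys. Lett. A 267 (2000).

\bibitem{CZ} S. Chakravarty, M. Zowada, \emph{Classification of KPI lumps}, arXiv:2204.07872.

\bibitem{GPS} K. A. Gorshkov, D. E. Pelinovsky, Yu. A. Stepanyants, \emph{Normal and anomalous scattering, formation and decay of bound states of two-dimensional solitons described by the Kadomtsev--Petviashvili equation}, JETP 77 (1993).

\bibitem{HS} M. Haragus-Courcelle, D. H. Sattinger, \emph{Inversion of the linearized Korteweg--de Vries equation at the multi-soliton solutions}, arXiv:solv-int/9808014.

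\bibitem{Ka} D. J. Kaup, \emph{Closure of the squared Zakharov--Shabat eigenstates}, J. Math. Anal. Appl. 54 (1976).

\bibitem{Kr1} I. M. Krichever, \emph{Methods of algebraic geometry in the theory of non-linear equations}, Russian Math. Surveys 32 (1977).

\bibitem{Kr2} I. M. Krichever, \emph{Spectral theory of two-dimensional periodic operators and its applications}, Russian Math. Surveys 44 (1989).

\bibitem{LW} Y. Liu, J. Wei, \emph{Nondegeneracy, Morse index and orbital stability of the KP-I lump solution}, Arch. Ration. Mech. Anal. 234 (2019); arXiv:1703.09879.

\bibitem{LWY0} Y. Liu, J. Wei, W. Yang, \emph{Uniqueness of lump solutions of KP-I equation}, arXiv:2309.01048.

\bibitem{LWY} Y. Liu, J. Wei, W. Yang, \emph{Lump type solutions: Backlund transformation and spectral properties}, arXiv:2312.01063, version of December 2023.

\bibitem{MZ} S. V. Manakov, V. E. Zakharov, L. A. Bordag, A. R. Its, V. B. Matveev, \emph{Two-dimensional solitons of the Kadomtsev--Petviashvili equation and their interaction}, Phys. Lett. A 63 (1977).

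\bibitem{MS} V. B. Matveev, M. A. Salle, \emph{Darboux Transformations and Solitons}, Springer, 1991.

\bibitem{Sa} R. L. Sachs, \emph{Completeness of derivatives of squared Schr\"odinger eigenfunctions and explicit solutions of the linearized KdV equation}, SIAM J. Math. Anal. 14 (1983).

\bibitem{SA} J. Satsuma, M. J. Ablowitz, \emph{Two-dimensional lumps in nonlinear dispersive systems}, J. Math. Phys. 20 (1979).

\bibitem{Wi} G. Wilson, \emph{Bispectral commutative ordinary differential operators}, J. Reine Angew. Math. 442 (1993).

\end{thebibliography}
\end{document}
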